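\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{note}{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZI}{\mathbb{Z}[\imath]}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\rnd}[1]{\lfloor #1\rceil}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\dbl}{d^{\,\mathrm{blind}}}
\newcommand{\din}{d^{\,\mathrm{informed}}}

\begin{document}
\title{Optimality at every delay over all cooperative diversity schemes for half-duplex wireless networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, at every delay, the optimal diversity-multiplexing gain (D-MG) tradeoff of the Rayleigh fading network formed by a source, a destination and $n-1$ half-duplex relays. Over all protocols of delay at most $T$ whose transmitters do not know the channels to the destination, the optimum is $\min(n,T)(1-r)$. It is attained by an explicit scheme that needs no channel knowledge at the relays and tolerates arbitrary links between them. In particular the transmit diversity bound $n(1-r)$ is met in $n$ channel uses, and cannot be met in fewer. The schemes of Elia and Kumar give $(n-1)(1-2r)^++(1-r)$ in $2n-1$ uses.

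We also find the optimal tradeoff at every delay when the relays know the channel, for fading of any diversity order. In that case one protocol of delay $n$ meets the transmit diversity bound for all such fading laws. Without knowledge of the channels to the destination we show that this is impossible, although each law can be handled with finite delay.
\end{abstract}

\section{Introduction}
Cooperating single-antenna terminals try to imitate an antenna array. Unlike the elements of an array, the relays must learn the message over the air, cannot listen while they transmit, and interfere with each other. Long random codes are known to overcome the first two handicaps. Slow fading, however, is a model for communication under a deadline. We therefore ask what can be done in a fixed number of channel uses, and with explicit codes. For Rayleigh fading the answer is that, in D-MG terms, the network is as good as the array at every delay.

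\subsection{Structure of the paper}
This section gives the model and reviews earlier work. Section~\ref{sec:rff} constructs the round-fold-and-forward scheme. Its optimality at every delay is our main result, Theorem~\ref{thm:main}. Section~\ref{sec:general} treats other fading laws. There, Theorem~\ref{thm:informed} gives the optimal tradeoff for relays that know the channel, and Theorems~\ref{thm:alpha} and~\ref{thm:no} concern relays that do not. Section~\ref{sec:compare} compares the strategies. The longer proofs are in the appendices.

\subsection{Describing the network}
As in \cite{EK}, there is a source $S$, relays $R_2,\dots,R_n$ with $n\ge2$, and a destination $D$, each with one antenna. At time $t$ the source sends $x_t$ and relay $R_i$ sends $u_{i,t}$, which is zero if $R_i$ is listening. The destination and a listening relay receive
\begin{equation}\label{eq:model}
y_t=h_1x_t+\sum_{i=2}^n h_iu_{i,t}+w_t,\qquad
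y_{i,t}=g_ix_t+\sum_{j\ne i}\gamma_{ij}u_{j,t}+v_{i,t}.
\end{equation}
The noises are independent $\mathcal{CN}(0,1)$. All gains are constant during the transmission and known to $D$. The $g_i$ and $h_i$ are i.i.d., and are $\mathcal{CN}(0,1)$ in the Rayleigh case. The inter-relay gains $\gamma=(\gamma_{ij})$ are independent of $(g,h)$ and otherwise have an arbitrary distribution. The relays are \emph{isolated} if $\gamma=0$. The source never listens and the destination never transmits.

A \emph{protocol} of delay $T$ conveys one of $M\ge2$ equiprobable messages in $T$ channel uses. Each relay chooses its mode and its symbol as a function of its past receptions, and randomization is allowed. Given the gains, each node has mean energy at most $T\rho$, where $\rho$ is the SNR.

\begin{defn}
A protocol is \emph{blind} if the rules of the source and the relays do not depend on $h=(h_1,\dots,h_n)$. They may depend on $g$ and $\gamma$. In an \emph{informed} protocol they may depend on all the gains.
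\end{defn}

Our schemes are half-duplex. Our converses hold for full-duplex relays too.

\subsection{Existing cooperative diversity strategies}
In Rayleigh fading no protocol exceeds the transmit diversity bound $n(1-r)$, which is the tradeoff of the $n\times1$ channel \cite{ZT,LTW}.

\subsubsection{Amplify-and-forward and decode-and-forward}
Building on \cite{LTW,AES}, Elia and Kumar \cite{EK} gave explicit codes with which five strategies attain
\begin{equation}\label{eq:EK}
(n-1)(1-2r)^++(1-r),
\end{equation}
the shortest having delay $2n-1$. Selection decoding was improved in \cite{EVAK}. Dynamic decode-and-forward \cite{AES}, with the explicit codes of \cite{EK2}, does better than (\ref{eq:EK}), but gives only $(1-r)/r$ for $r\ge\frac12$. Yang and Belfiore \cite{YB} showed that every amplify-and-forward protocol of delay $T\geq2$ satisfies
\begin{equation}\label{eq:YB}
d(r)\le(1-r)+(n-1)\Bigl(1-\frac{T}{T-1}r\Bigr)^+ .
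\end{equation}
Linear relaying can thus approach the transmit diversity bound only as the delay grows; see \cite{YB,SBK}, and \cite{OBK} for the network without a direct link.

\subsubsection{Quantize-and-forward}
For one relay, Yuksel and Erkip \cite{YE} reached $2(1-r)$ by informed compress-and-forward. The closest earlier result is that of Pawar, Avestimehr and Tse \cite{PAT}. They showed that quantize-map-and-forward \cite{ADT} attains $n(1-r)$ with isolated relays, using random codes of unbounded length. We know of no earlier result that attains $n(1-r)$ for all $r$ at a finite delay, even for one relay.

For interfering relays, \cite[Theorem 6]{KV} states that the optimum is $2(1-r)$ when $r\ge\frac12$. Its converse merges the relays into one half-duplex node. It therefore does not cover protocols such as ours, in which one relay listens while another transmits.

\subsection{Preliminaries on the D-MG tradeoff and approximate universality}
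A family of protocols of delay $T$, with error probability $P_e$, has multiplexing and diversity gains
\[
r=\lim_{\rho\to\infty}\frac{\log M}{T\log\rho},\qquad
d=\liminf_{\rho\to\infty}\frac{-\log P_e}{\log\rho}.
\]
We take $0<r<1$. Let $\dbl_T(r)$ and $\din_T(r)$ be the suprema of $d$ over blind and over informed protocols of delay at most $T$.

A fading law has \emph{order} $\alpha\in(0,\infty)$ if $P(|h_1|^2\le\epsilon)=\epsilon^{\alpha+o(1)}$ as $\epsilon\to0$. Its transmit diversity bound is $\alpha n(1-r)$ \cite{TV}. An example is the Nakagami-$\alpha$ law, whose density on $\CC$ is proportional to $|z|^{2(\alpha-1)}e^{-\alpha|z|^2}$. Rayleigh fading is the case $\alpha=1$. In the spirit of \cite{TV,EK}, we call a protocol \emph{approximately universal} if it meets the transmit diversity bound for every law that has an order.

Throughout, $\rho$ is large, logarithms are natural and $L=\log\rho$. We write $\rnd{z}$ for the Gaussian integer nearest to $z$, with ties broken in a fixed way. Positive constants $c,C$ may change from line to line. They never depend on $\rho$, on $M$ or on the realized gains.

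\section{Optimality of the Round-Fold-and-Forward Strategy}\label{sec:rff}
Fix $T\le n$. The source transmits at all $T$ times. For $2\le t\le T$, relay $R_t$ listens at time $t-1$ and transmits a single symbol $u_t$ at time $t$. All other relays are silent. This is the sequential schedule of \cite{YB}. Put $u_1=0$, $\gamma_2=0$, and $\gamma_t=\gamma_{t,t-1}$ for $t\geq3$.

\subsection{Explicit encoding}
\paragraph{The source}
We use a number-field code \cite{GBB}, of the same kind as the horizontally-restricted perfect code of \cite{EK}. A message is a vector $f=(f_0,\dots,f_{T-1})\in\ZI^T$ whose entries have real and imaginary parts in $\{0,\dots,Q-1\}$. Thus $M=Q^{2T}$, and $Q=\lceil\rho^{r/2}\rceil$ gives multiplexing gain $r$. The source sends
\begin{equation}\label{eq:code}
x_t=\kappa\sum_{j=0}^{T-1}f_j\xi_t^{\,j},\qquad
\xi_t=3^{1/T}e^{2\pi\imath t/T},\qquad \kappa=\frac{\sqrt\rho}{5TQ},
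\end{equation}
so that $|x_t|\le\sqrt\rho$. Let $\Lambda\subset\CC^T$ be the image of all of $\ZI^T$ under (\ref{eq:code}).

\begin{lem}\label{lem:box}
For any $a_1,\dots,a_T>0$, at most $CM\prod_t(a_t^2/\rho)$ nonzero points of $\Lambda$ satisfy $|x_t|\le a_t$ for all $t$.
\end{lem}
\begin{IEEEproof}
The polynomial $X^T-3$ is Eisenstein at the Gaussian prime $3$. Hence for $f\ne0$ the number $\prod_t(x_t/\kappa)$ is the norm over $\mathbb{Q}(\imath)$ of a nonzero algebraic integer, and $\prod_t|x_t|\ge\kappa^T$. Define $s>0$ by $s^T\prod_ta_t=\kappa^T$. If $s>1$ there is no point to count. Otherwise the open polydiscs of radii $sa_t/2$ about the points are disjoint, and lie in the polydisc of radii $3a_t/2$. Their number is at most $(3/s)^{2T}=9^T\kappa^{-2T}\prod_ta_t^2$.
\end{IEEEproof}

\paragraph{The relays}
Relay $R_t$ rounds its reception, multiplies by $\sqrt2$, folds the result into the unit square and amplifies:
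\begin{equation}\label{eq:relay}
z_t=\rnd{y_{t,t-1}},\qquad u_t=\sqrt\rho\,\bigl(\sqrt2z_t-\rnd{\sqrt2z_t}\bigr).
\end{equation}
It uses neither the channel nor the rate, and $|u_t|\le\sqrt\rho$. The property of $\sqrt2$ that we need is
\begin{equation}\label{eq:dioph}
|\sqrt2z-k|\ge\frac1{4\max(1,|z|)}\qquad\text{for }(z,k)\in\ZI^2\setminus\{0\}.
\end{equation}
This is clear if $z=0$ or $|\sqrt2z-k|>1$. Otherwise it follows from $|2z^2-k^2|\ge1$ and $|\sqrt2z+k|\le4|z|$. A weak direct link confuses symbols that are close together, and by (\ref{eq:dioph}) the relay maps distinct nearby values far apart. A linear relay cannot do this.

Rounding at the noise level, and decoding the rounded values jointly with the message, come from \cite{ADT}; a lattice version is in \cite{OD}. Modulo maps at a relay appear in \cite{KS,GDY}. The map (\ref{eq:relay}) is multiplicative hashing \cite[Section 6.4]{Knuth}, and (\ref{eq:dioph}) is the product-distance property of the permutation codes of \cite{TV}.

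\subsection{Decoding}
The destination looks for a message $f$ and Gaussian integers $z_2,\dots,z_T$ such that, with $x_t$ and $u_t$ computed from (\ref{eq:code}) and (\ref{eq:relay}),
\[
|y_t-h_1x_t-h_tu_t|\le L\quad(1\le t\le T),\qquad
|z_t-g_tx_{t-1}-\gamma_tu_{t-1}|\le L\quad(2\le t\le T).
\]
It outputs the first such $f$ in a fixed ordering. The true values pass this test if every noise sample has modulus at most $L-1$. If a wrong message also passes, subtracting the two solutions gives the following object.

\begin{defn}
A \emph{ghost} consists of $x\in\Lambda\setminus\{0\}$ and pairs $(z_t,k_t)\in\ZI^2$, $2\le t\le T$, with $k_t=0$ whenever $z_t=0$, such that $u_1=0$ and $u_t=\sqrt\rho(\sqrt2z_t-k_t)$ satisfy
\begin{align}
|x_t|,\ |u_t|&\le2\sqrt\rho&&(1\le t\le T),\label{G1}\\
|z_t-g_tx_{t-1}-\gamma_tu_{t-1}|&\le2L&&(2\le t\le T),\label{G2}\\
|h_1x_t+h_tu_t|&\le2L&&(1\le t\le T).\label{G3}
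\end{align}
\end{defn}

Whether a ghost exists depends only on the gains, and
\begin{equation}\label{eq:ghost}
P_e\le P(\text{a ghost exists})+2Te^{-(L-1)^2}.
\end{equation}
The last term decays faster than any power of $\rho$.

\begin{prop}\label{prop:ach}
In Rayleigh fading, for $T\le n$, the scheme has $P_e\le CL^{8T}M/\rho^T$.
\end{prop}
\begin{IEEEproof}See Appendix~\ref{app:ach}.\end{IEEEproof}

\subsection{Limits on all protocols, and the optimal tradeoff}
We need two converses. The first is an outage bound. For $2\le T\le n$ put
\begin{equation}\label{eq:F}
F_T(r)=\max\Bigl\{T(1-r),\ n-\frac{(n-1)T}{T-1}\,r\Bigr\},
\end{equation}
and put $F_1(r)=1-r$. Then $F_T(r)$ is strictly increasing in $T$, and $F_n(r)=n(1-r)$.

\begin{prop}\label{prop:cut}
For fading of order $\alpha$ and every $T$, we have $\din_T(r)\le\alpha F_{\min(n,T)}(r)$.
\end{prop}
\begin{IEEEproof}See Appendix~\ref{app:cut}.\end{IEEEproof}

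For short blind protocols the outage bound is not tight at low rates. The following bound matches Proposition~\ref{prop:ach} up to a power of $\log\rho$.

\begin{prop}\label{prop:conv}
In Rayleigh fading, every blind protocol of delay $T\le n$ has $P_e\ge c\min(1,M/\rho^T)$.
\end{prop}
\begin{IEEEproof}See Appendix~\ref{app:conv}.\end{IEEEproof}

\begin{thm}\label{thm:main}
In Rayleigh fading, for all $n\ge2$, $T\ge1$ and $0<r<1$, and for every distribution of the inter-relay gains,
\[
\dbl_T(r)=\min(n,T)\,(1-r).
\]
The optimum is attained by the scheme (\ref{eq:code}), (\ref{eq:relay}) of delay $\min(n,T)$. In particular the transmit diversity bound $n(1-r)$ is attained with delay $n$. No protocol of smaller delay attains it at any $0<r<1$, even with informed full-duplex relays.
\end{thm}
\begin{IEEEproof}
Proposition~\ref{prop:ach} gives achievability. The converse is Proposition~\ref{prop:conv} for $T\le n$ and Proposition~\ref{prop:cut} for $T\ge n$. The last claim follows from Proposition~\ref{prop:cut}, since $F_T(r)<n(1-r)$ for $T<n$.
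\end{IEEEproof}

\begin{note}
The proof of Proposition~\ref{prop:conv} also applies to a single transmitter with $n$ antennas that does not know $h$. So the half-duplex network has the same tradeoff as the array, at every delay.
\end{note}

\section{Optimality for Other Fading Statistics}\label{sec:general}
\subsection{A bound for every channel realization}
We extend the scheme to $m\le n$ slots of $\ell$ symbols each, so that $T=m\ell$. The codeword (\ref{eq:code}) is cut into blocks $x_1,\dots,x_m\in\CC^\ell$. Relay $R_t$ listens in slot $t-1$ and rounds each coordinate to get $z_t\in\ZI^\ell$. In slot $t$ it sends
\[
u_t=\sqrt\rho\,(\Theta_tz_t-\rnd{\Theta_tz_t}),
\]
where the \emph{key} $\Theta_t$ is an $\ell\times\ell$ matrix known to $D$. The decoder, the definition of a ghost and (\ref{eq:ghost}) carry over. In them $\Theta_t$ replaces $\sqrt2$, the index $t$ runs up to $m$, and $|\cdot|$ denotes the largest modulus of a coordinate. Write
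\[
\br{s}=(1+\rho|s|^2)^{1/2},\qquad
\Pi_m=\br{h_1}^2\prod_{t=2}^m\min(\br{g_t},\br{h_t})^2 .
\]
The next bound says that the network behaves like $m$ parallel channels, whatever the inter-relay gains are.

\begin{prop}\label{prop:key}
Fix any values of all the gains. Let the entries of the keys be independent and uniform on $[0,1)+\imath[0,1)$. Then a ghost exists with probability at most $CL^{6T}M/\Pi_m^{\ell}$.
\end{prop}
\begin{IEEEproof}See Appendix~\ref{app:key}.\end{IEEEproof}

For fading of order $\alpha$ and $0<\beta<\alpha$, the moment $\EE|h_1|^{-2\beta}$ is finite. By independence,
\begin{equation}\label{eq:moment}
\EE\,\Pi_m^{-\beta}\le C\rho^{-m\beta}.
\end{equation}

\subsection{Informed relays}
\begin{thm}\label{thm:informed}
For fading of any order $\alpha$ and every $T\ge1$,
\[
\din_T(r)=\alpha F_{\min(n,T)}(r).
\]
The optimum is attained by a half-duplex protocol that does not depend on the fading law and whose source uses no channel knowledge. At delay $n$ this protocol is approximately universal.
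\end{thm}
\begin{IEEEproof}
The converse is Proposition~\ref{prop:cut}. For achievability we may assume $T\le n$. Take $\ell=1$ and $m=T$. Use the $T-1$ relays with the largest values of $\min(|g_i|,|h_i|)$, which is the selection criterion of \cite{BKRL}. Let $\Pi^*$ be the product $\Pi_T$ formed with these relays, and let $N=CL^{6T}M$ be as in Proposition~\ref{prop:key}.

If $\Pi^*>N$, some keys admit no ghost. Such keys form an open set, so the relays and $D$ can use the first rational ones in a fixed enumeration. By (\ref{eq:ghost}) it remains to bound $P(\Pi^*\le N)$.

With the original numbering of the relays we have $\Pi^*\ge\Pi_T$ and $\Pi^*\ge\Pi_n^{(T-1)/(n-1)}$. Markov's inequality and (\ref{eq:moment}) give
\[
P(\Pi^*\le N)\le CN^\beta\rho^{-T\beta},\qquad
P(\Pi^*\le N)\le CN^{\beta(n-1)/(T-1)}\rho^{-n\beta},
\]
the second for $T\ge2$. Since $N=\rho^{rT+o(1)}$, letting $\beta\uparrow\alpha$ gives the two terms of (\ref{eq:F}), each multiplied by $\alpha$.
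\end{IEEEproof}

\subsection{Blind relays}
\begin{thm}\label{thm:alpha}
For fading of any order $\alpha$, we have $\dbl_T(r)=\alpha n(1-r)$ for all $T\ge n\lceil\alpha\rceil$. For each law and each $r$, this is attained without channel knowledge at the relays by almost every choice of keys, fixed for all SNR. If $\alpha\le1$, the delay $n$ is the least possible.
\end{thm}
\begin{IEEEproof}
Take $m=n$ and $\ell=\lceil\alpha\rceil$. For $0<\beta<\alpha$ we have $\min(1,s)\le s^{\beta/\ell}$. By (\ref{eq:ghost}), Proposition~\ref{prop:key} and (\ref{eq:moment}), the error probability averaged over the keys is at most
\[
CL^{6n\ell}M^{\beta/\ell}\rho^{-n\beta}=\rho^{-\beta n(1-r)+o(1)}.
\]
For $2^j\le\rho<2^{j+1}$, use the scheme designed for SNR $2^j$. By Markov's inequality and the Borel--Cantelli lemma, almost all keys have error probability at most $j^2$ times the average for all large $j$. Now let $\beta\uparrow\alpha$. Both optimality claims follow from Proposition~\ref{prop:cut}.
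\end{IEEEproof}

Rayleigh fading is exactly the last Nakagami law for which delay $n$ suffices at all rates.

\begin{thm}\label{thm:no}
For Nakagami-$\alpha$ fading with $\alpha>1$, and for $1-\frac1n<r<1$, we have $\dbl_n(r)<\alpha n(1-r)$, even with full-duplex relays. Hence at these rates no blind protocol of delay $n$ is approximately universal.
\end{thm}
\begin{IEEEproof}See Appendix~\ref{app:no}.\end{IEEEproof}

\section{Comparing the Cooperative Diversity Strategies}\label{sec:compare}
The table lists blind strategies in Rayleigh fading.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l|l|l}
Strategy & Tradeoff & Delay & Code & Inter-relay links\\\hline
Elia--Kumar \cite{EK} & $(n-1)(1-2r)^++(1-r)$ & $2n-1$ & explicit & play no role\\
Any linear relaying \cite{YB} & at most (\ref{eq:YB}) & $T$ & any & any\\
Quantize-map-and-forward \cite{PAT} & $n(1-r)$ & unbounded & random & absent\\
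Theorem~\ref{thm:main} & $n(1-r)$ & $n$ (minimum) & explicit & any
\end{tabular}
\end{center}
With one relay, for example, two channel uses give $2(1-r)$. For $r\ge\frac12$ the diversity in Theorem~\ref{thm:main} is $n$ times that in (\ref{eq:EK}).

Theorems~\ref{thm:main} and~\ref{thm:informed} also settle, over all protocols, the value of channel knowledge in Rayleigh fading. Knowledge of $g$ and $\gamma$ never improves the tradeoff. Full knowledge improves it exactly when $2\le T<n$ and $r<1-1/T$.

\section{Conclusion}
The findings are as follows.
\begin{itemize}
\item In Rayleigh fading the optimal blind tradeoff at delay $T$ is $\min(n,T)(1-r)$, and an explicit scheme attains it.
\item With informed relays the optimum is $\alpha F_{\min(n,T)}(r)$, for fading of every order $\alpha$.
\item In Nakagami-$\alpha$ fading, blind relays meet the transmit diversity bound at delay $n$ for all $r$ if and only if $\alpha\le1$.
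\end{itemize}
Two questions remain open outside the Rayleigh case. The keys in Theorem~\ref{thm:alpha} are generic, and we have no formula for them. Also, for $\alpha>1$ and $r>1-1/n$, we have only placed the least blind delay for Nakagami fading between $n+1$ and $n\lceil\alpha\rceil$.

\appendices
\section{Proof relating to the explicit scheme (Proposition~\ref{prop:ach})}\label{app:ach}
Condition on $\gamma$. We may restrict to the event that all $|g_t|\le L$, whose complement has probability at most $Te^{-L^2}$. Put $\psi(s)=1/(1+|s|^2)$. Since a Rayleigh gain $g$ has a bounded density,
\begin{equation}\label{eq:small}
P(|gs-s'|\le2L)\le CL^2\psi(s)\qquad(s,s'\in\CC).
\end{equation}
Fix $x\in\Lambda\setminus\{0\}$ with all $|x_t|\le2\sqrt\rho$, so that $1/\rho\le5\psi(x_t)$. We show that the expected number of ghosts with this $x$ is at most
\begin{equation}\label{eq:pep}
CL^{7T}\prod_{t=1}^T\psi(x_t).
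\end{equation}

\paragraph{One candidate}
Fix the pairs $(z_t,k_t)$, and hence the $u_t$. Choose any $j\in\{1,\dots,T\}$. Apply (\ref{eq:small}) to each $g_t$ in (\ref{G2}). In (\ref{G3}), apply it first to each $h_t$ with $t\notin\{1,j\}$, given $h_1$ and $h_j$. Then apply it to $h_1$ in the constraint of index $j$, recalling that $u_1=0$. The candidate is therefore a ghost with probability at most
\begin{equation}\label{eq:one}
CL^{4T}\,\psi(x_j)\prod_{t=2}^T\psi(x_{t-1})\prod_{\substack{2\le t\le T\\ t\ne j}}\psi(u_t).
\end{equation}

\paragraph{One relay}
Given $u_{t-1}$, conditions (\ref{G1}), (\ref{G2}) and $|g_t|\le L$ restrict $(z_t,k_t)$ to the pairs with
\[
|z_t-\gamma_tu_{t-1}|\le Z_t:=L(2+|x_{t-1}|),\qquad|\sqrt2z_t-k_t|\le2 .
\]
By (\ref{eq:dioph}), the values $\sqrt2z_t-k_t$ of distinct pairs are at least $1/(8Z_t)$ apart. Call a pair \emph{small} if its value has modulus less than $1/(16Z_t)$, and \emph{large} otherwise. At most one pair is small.

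For $i\ge0$, at most $C4^i$ values have modulus in $[2^i,2^{i+1})/(16Z_t)$, and each has $\psi(u_t)\le CZ_t^2/(4^i\rho)$. At most $CL$ values of $i$ occur, and $Z_t^2\psi(x_{t-1})\le5L^2$. Hence, uniformly in $u_{t-1}$,
\begin{equation}\label{eq:sums}
\sum_{\text{large pairs}}\psi(x_{t-1})\psi(u_t)\le\frac{CL^3}\rho,\qquad
\sum_{\text{all pairs}}\psi(x_{t-1})\psi(u_t)\le CL^3\psi(x_{t-1}).
\end{equation}

\paragraph{All relays}
Say that a candidate has type $j$ if its pairs of indices $2,\dots,j$ are small, and either $j=T$ or the pair of index $j+1$ is large. For candidates of type $j$ we use (\ref{eq:one}) with that $j$. Their pairs of indices $2,\dots,j$ are determined one after another, and for these we use $\psi(u_t)\le1$. This proves (\ref{eq:pep}) for type $T$.

For $j<T$, sum over the pairs in the order $t=T,T-1,\dots,j+1$. Use the second bound of (\ref{eq:sums}) for $t>j+1$, and the first for $t=j+1$. The total is at most
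\[
CL^{7T}\Bigl(\prod_{t=1}^{j-1}\psi(x_t)\Bigr)\psi(x_j)\,\frac1\rho\prod_{t=j+1}^{T-1}\psi(x_t).
\]
Since $1/\rho\le5\psi(x_T)$, this proves (\ref{eq:pep}).

\paragraph{All codeword differences}
Classify $x$ by the integers $i_t\geq0$ with $2^{i_t}\le1+|x_t|^2<2^{i_t+1}$. There are at most $CL^T$ classes. By Lemma~\ref{lem:box}, each contributes at most $CM/\rho^T$ to $\sum_x\prod_t\psi(x_t)$. Summing (\ref{eq:pep}) and using (\ref{eq:ghost}) completes the proof.\hfill$\Box$

\section{Proofs relating to the limits on all protocols}
\subsection{Proof of Proposition~\ref{prop:cut}}\label{app:cut}
Consider a protocol of delay $T$, and fix the gains. By causality and (\ref{eq:model}), the observation of $D$ is a function of the relays' randomization, of $h_1x_t+w_t$ for $t\le T$, and of $g_ix_t+v_{i,t}$ for $t\le T-1$. Its mutual information with the message is thus at most
\[
(T-1)\log\Bigl(1+T\rho\bigl(|h_1|^2+\textstyle\sum_i|g_i|^2\bigr)\Bigr)+\log(1+T\rho|h_1|^2).
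\]
Let $0\le a\le b\le1$ satisfy $a+(T-1)b<Tr$. On the event that $|h_1|^2\le\rho^{a-1}$ and all $|g_i|^2\le\rho^{b-1}$, Fano's inequality bounds the error probability away from zero. Therefore
\[
d\le\alpha\bigl[(1-a)+(n-1)(1-b)\bigr].
\]
Letting $(a,b)\to(r,r)$ gives $d\le\alpha n(1-r)$. For $T\le n$, let $(a,b)\to(0,Tr/(T-1))$ if $r\le1-1/T$, and $(a,b)\to(Tr-T+1,1)$ otherwise. This gives $d\le\alpha F_T(r)$. Smaller delays are covered because $F_T$ increases with $T$.\hfill$\Box$

\subsection{Lemma on close outputs}
\begin{lem}\label{lem:match}
Suppose that $M$ equiprobable messages have noiseless outputs in $\CC^T$, observed in $\mathcal{CN}(0,I)$ noise. Suppose that a fraction $\varphi$ of the messages have the output of another message within Euclidean distance $K$. Then every decoder errs with probability at least $c(K)\varphi$.
\end{lem}
\begin{IEEEproof}
Take a maximal family of disjoint pairs of messages whose outputs are within $2K$. If an unpaired message has a neighbour within $K$, that neighbour is paired. Two unpaired messages cannot share such a neighbour, since they could then be paired. So there are at least $\varphi M/4$ pairs. In each pair, the two conditional error probabilities sum to at least the overlap of two Gaussian densities whose means are $2K$ apart.
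\end{IEEEproof}

\subsection{Proof of Proposition~\ref{prop:conv}}\label{app:conv}
\paragraph{Reduction to a fixed code}
Reveal to $D$ the relay noises and all randomization, and condition on these and on $g,\gamma$. Since the protocol is blind, message $j$ now determines a matrix $X_j\in\CC^{n\times T}$ of transmitted symbols that does not depend on $h$. By Markov's inequality, with probability at least $\frac12$ at least $3M/4$ messages have $\|X_j\|_F^2\le E:=8nT\rho$. It therefore suffices to prove $P_e\ge c\min(1,M/E^T)$ for a fixed code of $M\ge2$ matrices of energy at most $E$.

Put $Y_j=hX_j$. Let $N_j(h,s)$ be the number of $k\ne j$ with $\|Y_j-Y_k\|\le s$, and let $A=2\cdot9^T$. Call $j$ \emph{crowded} at $h$ if $N_j(h,1)\ge1$. Call it \emph{flagged} at $h$ if $N_j(h,s)\ge As^{2T}$ for some $s>0$. By Lemma~\ref{lem:match}, it is enough to prove the next two claims and average over $j$ and $h$.

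\paragraph{For each $h$, the flagged messages number at most $1+9^T$ times the crowded ones}
Outputs of uncrowded messages are more than $1$ apart. A ball of radius $s\ge1$ therefore contains at most $(3s)^{2T}$ of them. If $j$ is flagged and uncrowded, its radius $s$ exceeds $1$. The ball of radius $s$ about $Y_j$ then contains the outputs of at least $As^{2T}-(3s)^{2T}=(3s)^{2T}$ crowded messages.

By the Vitali covering lemma, some disjoint subfamily of these balls, when tripled, covers all of them. A tripled ball contains at most $(9s)^{2T}$ uncrowded outputs. This is at most $9^T$ times the number of crowded messages in the ball itself. Summing over the subfamily proves the claim.

\paragraph{Each $j$ is flagged with probability at least $c\min(1,M/E^T)$}
We use the stopping-time argument behind Stein's reverse weak-type inequality \cite{Stein}. For each $k\ne j$ choose a subspace $V_k\subset\CC^n$, of complex dimension $n-T$, on which $h(X_j-X_k)=0$. Let $\nu$ be the sum over $k$ of the Lebesgue measures on the $V_k$; these are unit masses at $0$ if $n=T$. For $B_0=[-1,1)^{2n}\subset\CC^n$ we have $\nu(B_0)\ge cM$.

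For a dyadic subcube $B$ of $B_0$ with side $\sigma$, let $N(B)$ count the $k$ for which $V_k$ meets $B$. For these $k$ and all $h\in B$ we have $\|Y_j-Y_k\|\le\sqrt{8nE}\,\sigma$. Call $B$ \emph{heavy} if $N(B)\ge A(8nE\sigma^2)^T$. Then $j$ is flagged at every point of a heavy cube. The density of $h$ is bounded below on $B_0$, so we are done if $B_0$ is heavy.

Otherwise consider the maximal heavy cubes. They are disjoint. They cover each $V_k\cap B_0$, because every sufficiently small cube that meets $V_k$ is heavy. The parent of a maximal heavy cube is not heavy, so $N(B)\le CE^T\sigma^{2T}$ and
\[
\nu(B)\le CN(B)\sigma^{2(n-T)}\le CE^T\operatorname{vol}(B).
\]
Summing, these cubes have total volume at least $cM/E^T$.\hfill$\Box$

\section{Proofs relating to other fading statistics}
\subsection{Proof of Proposition~\ref{prop:key}}\label{app:key}
As in \cite{ADT}, we classify errors by the relays that can tell the two hypotheses apart. For a ghost, call $t\in\{2,\dots,m\}$ \emph{open} if $z_t\ne0$ and \emph{closed} otherwise. Declare $1$ closed and $m+1$ open. Note that $u_t=0$ for closed $t$. We bound the expected number of ghosts for each of the $2^{m-1}$ patterns.

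Fix the pattern and $x$. Let $U_t$ be the set of $u_t\in\CC^\ell$ for which (\ref{G1}) and (\ref{G3}) hold at index $t$ and, if $t+1$ is closed, also
\begin{equation}\label{eq:closed}
|g_{t+1}x_t+\gamma_{t+1}u_t|\le2L .
\end{equation}
For open $t$ put $q_t(x_t)=\operatorname{vol}(U_t)/\rho^\ell$. For closed $t$ let $q_t(x_t)$ be the indicator of $0\in U_t$.

Reveal the keys in order. Given $u_{t-1}$, condition (\ref{G2}) leaves at most $CL^{2\ell}$ values of $z_t$. For each nonzero value, $\Theta_tz_t$ is uniform modulo $\ZI^\ell$ and independent of the earlier keys. The expected number of $k_t$ with $u_t\in U_t$ is then $q_t(x_t)$. So the expected number of ghosts with this pattern and this $x$ is at most $CL^{2T}\prod_tq_t(x_t)$.

We will find $p_t,a_t$ such that $q_t\le p_t^\ell$, and $q_t(x_t)=0$ for $|x_t|>a_t$. By Lemma~\ref{lem:box}, the sum over $x$ is then at most
\begin{equation}\label{eq:total}
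CL^{2T}M\prod_{t=1}^m(p_ta_t^2/\rho)^\ell .
\end{equation}
We claim that they can be chosen with
\begin{equation}\label{eq:cases}
\frac{p_ta_t^2}\rho\le CL^4\times
\begin{cases}
\br{h_1}^{-2}&t\text{ closed},\ t+1\text{ open},\\
\br{g_{t+1}}^{-2}&t\text{ closed},\ t+1\text{ closed},\\
\br{h_t}^{-2}&t\text{ open},\ t+1\text{ open},\\
\br{h_1}^2\br{h_t}^{-2}\br{g_{t+1}}^{-2}&t\text{ open},\ t+1\text{ closed}.
\end{cases}
\end{equation}
The scalar constraints $|u|\le2\sqrt\rho$ and $|su-s'|\le2L$ confine $u$ to a disc of radius $CL\sqrt\rho/\br s$, centred at $0$ if $s'=0$. This gives the first two cases with $p_t=1$, and the third with $a_t=2\sqrt\rho$.

In the fourth case put $\mu=\max(\br{h_t},\br{\gamma_{t+1}})$. The same observation, applied to (\ref{G3}) or to (\ref{eq:closed}), allows $p_t=CL^2/\mu^2$. For $u_t\in U_t$, conditions (\ref{G1}) and (\ref{G3}) give
\[
\br{h_t}|u_t|\le|u_t|+\sqrt\rho\,|h_tu_t|\le CL\sqrt\rho\,\br{h_1}.
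\]
Then (\ref{G1}) and (\ref{eq:closed}) give
\[
\br{g_{t+1}}|x_t|\le CL\sqrt\rho+\br{\gamma_{t+1}}|u_t|\le CL\sqrt\rho\,\frac{\mu\br{h_1}}{\br{h_t}} .
\]
This defines $a_t$. The factor $\mu$ cancels in $p_ta_t^2$, which proves (\ref{eq:cases}).

The pattern starts closed and ends open, so the first case occurs exactly once more than the fourth. The product of the right sides of (\ref{eq:cases}) thus contains the net factor $\br{h_1}^{-2}$. It also contains $\br{h_t}^{-2}$ for each open relay and $\br{g_t}^{-2}$ for each closed relay. Hence it is at most $CL^{4m}/\Pi_m$. Substituting in (\ref{eq:total}) completes the proof.\hfill$\Box$

\subsection{Proof of Theorem~\ref{thm:no}}\label{app:no}
By Proposition~\ref{prop:cut} we need only consider delay exactly $n$. Put $\eta=n(1-r)\in(0,1)$, so that $M=\rho^{n-\eta+o(1)}$. Let
\[
s=\frac{(\alpha-1)\eta}{4\alpha n},\qquad
\epsilon=\min\Bigl(\frac s4,\frac{1-\eta}2\Bigr),\qquad
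\lambda=\rho^{-(\eta-\epsilon)/2}.
\]
We assume that $P_e\le\rho^{-\alpha\eta+(\alpha-1)\epsilon}$ for all large $\rho$ and derive a contradiction. The idea is that a weak direct link forces the relays to send well-separated last symbols. When the direct link is somewhat stronger, their differences cancel those of the source too often.

\paragraph{Reduction to a fixed code}
Condition on all $|g_i|\le1$, an event of positive constant probability. For $t<n$ write $g_ix_t+v_{i,t}=g_i\rnd{x_t}+v'_{i,t}$. Given the message, the gains and the randomization, $v'$ is Gaussian with bounded mean. Its law therefore dominates a constant multiple of the uniform law on the unit polydisc. Replacing it by that uniform law multiplies the error probability and the mean energy by at most $C$, and makes $v'$ independent of the message.

By Markov's inequality we can now fix $g$, $\gamma$, $v'$ and the randomization so that the error probability is at most $CP_e$ and the mean energy is at most $C\rho$. The relay symbols at time $t$ are then functions of $\rnd{x_1},\dots,\rnd{x_{t-1}}$. Keep the messages of total energy at most $C\rho$, with $C$ so large that at least $M/2$ are kept.

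The \emph{prefix} of a message is $b=(\rnd{x_1},\dots,\rnd{x_{n-1}})$. It determines the vector $U_b\in\CC^{n-1}$ of relay symbols at time $n$. Tile $\CC$ by squares of side $\rho^{s/2}$. Put two messages in the same \emph{group} if their prefixes agree in the first $n-2$ entries and have their last entries in the same square. There are at most $C\rho^{n-1}$ prefixes and $C\rho^{n-1-s}$ groups.

If $|h_1|\le\rho^{-s/2}$, the noiseless outputs of two messages of one group differ by at most $C$ before time $n$. Say that a message is \emph{in conflict} at $h$ if $|h_1|\le\rho^{-s/2}$ and another message of its group has its last output within distance $1$. By Lemma~\ref{lem:match},
\begin{equation}\label{eq:conflict}
P(\text{the message is in conflict})\le CP_e .
\end{equation}

\paragraph{Structure forced by a weak direct link}
The event that $|h_1|\le\lambda$ and all $|h_i|\le1$ has probability at least $c\rho^{-\alpha\eta+\alpha\epsilon}$, and $\lambda\le\rho^{-s/2}$. By (\ref{eq:conflict}), this event contains an $h^*$ at which at most $C\rho^{-\epsilon}M$ messages are in conflict. Delete them. Next delete the prefixes with fewer than $cM/\rho^{n-1}$ remaining messages, and then the groups with fewer than $cM/\rho^{n-1-s}$. For small $c$, at least $M/4$ messages survive. In each group their last outputs at $h^*$ are more than $1$ apart. This has two consequences.
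\begin{enumerate}
\item Each surviving prefix has at least $\rho^{1-\eta-o(1)}$ messages, whose symbols $x_n$ are more than $1/\lambda$ apart.
\item Let $\Delta_0$ be the diameter of the set of vectors $U_b$ in a surviving group. Its last outputs at $h^*$ lie in a disc of radius $C(\lambda\sqrt\rho+\Delta_0)$. So $\rho^{1-\eta+s-o(1)}\le C(\rho^{1-\eta+\epsilon}+\Delta_0^2)$, and hence $\Delta_0^2\ge\rho^{1-\eta+s-o(1)}$.
\end{enumerate}

\paragraph{Conflicts at a stronger direct link}
Fix a surviving message, with prefix $b$. Choose a surviving prefix $b'$ in its group such that $\Delta=\|U_b-U_{b'}\|\ge\Delta_0/2$. Then $\rho^{1-\eta+s-o(1)}\le\Delta^2\le C\rho$. Put
\[
\mu=\min(\rho^{-s/2},\Delta/\sqrt\rho),\qquad\tau=\mu\sqrt\rho/\Delta\le1,
\]
and note that $\mu/\lambda\to\infty$. Let $\delta$ be a coordinate of $U_b-U_{b'}$ of largest modulus, belonging to relay $R_i$. Condition on values of the other gains with $\mu/2\le|h_1|\le\mu$ and $|h_j|\le\tau$ for $j\notin\{1,i\}$. These values have probability at least $c\mu^{2\alpha}\tau^{2\alpha(n-2)}$.

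Each message with prefix $b'$ puts our message in conflict when $h_i$ lies in a certain disc of radius $1/|\delta|$. The centres of these discs have modulus at most $C\tau$. By the first consequence they are at least $\mu/(2\lambda|\delta|)$ apart. So the discs are disjoint, and at most
\[
C(1+\rho^{-2\epsilon}\tau^2\lambda^2\Delta^2/\mu^2)\le C\rho^{1-\eta-\epsilon}
\]
centres lie within $\rho^{-\epsilon}\tau$ of the origin. At least $\rho^{1-\eta-o(1)}$ other discs remain. Their radius is at most $C\tau/(\mu\sqrt\rho)=o(\rho^{-\epsilon}\tau)$, because $\mu\sqrt\rho\ge\lambda\sqrt\rho\ge\rho^{3\epsilon/2}$. The density of $h_i$ on them is therefore at least $c(\rho^{-\epsilon}\tau)^{2(\alpha-1)}$. Each has area at least $\Delta^{-2}=\tau^2/(\mu^2\rho)$. Our message is thus in conflict with probability at least
\begin{equation}\label{eq:last}
\mu^{2(\alpha-1)}\,\tau^{2\alpha(n-1)}\,\rho^{-\eta-2(\alpha-1)\epsilon-o(1)} .
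\end{equation}

If $\mu=\Delta/\sqrt\rho$, then $\tau=1$ and $\mu^2\ge\rho^{-\eta+s-o(1)}$. So (\ref{eq:last}) is at least $\rho^{-\alpha\eta+(\alpha-1)(s-2\epsilon)-o(1)}$. Otherwise $\mu^2=\rho^{-s}$ and $\tau^2\ge c\rho^{-s}$. Then (\ref{eq:last}) is at least $\rho^{-\eta-2\alpha ns-o(1)}=\rho^{-\alpha\eta+(\alpha-1)\eta/2-o(1)}$.

In both cases it is at least $\rho^{-\alpha\eta+2(\alpha-1)\epsilon-o(1)}$, uniformly over the surviving messages. This contradicts (\ref{eq:conflict}) and the assumed bound on $P_e$. Every blind protocol of delay $n$ therefore has $d\le\alpha\eta-(\alpha-1)\epsilon$.\hfill$\Box$

\end{document}
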